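\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\epsilon}

\title{How Unreliable Must Sources Be for\\ Confirmation Bias to Be Rational?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian who cannot tell good sources from bad ones gains from ignoring views far from her own, provided the bad sources are noisy enough (Martinez and Tenev, 2026). We determine how noisy is enough. For a normal prior and normal signals, we give a condition that is necessary and sufficient up to absolute constants, for all values of the parameters. We also find the threshold exactly in the limits where good sources, or bad ones, become rare. Ignoring distant views is always a mistake if bad sources have at most twice the variance of good ones. It can be optimal at every variance ratio above three, and three is the exact cutoff when bad sources are rare. With heavy-tailed errors, no threshold is needed.
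\end{abstract}

\section{Introduction}

Someone with time to consult only one source must decide how far from her own view she is willing to look. Martinez and Tenev (2026), henceforth MT, show that she may do best by not looking very far. Their agent draws one report from a population of accurate and inaccurate sources, and can confine the draw to reports near her prior mean. Their main result (MT, Proposition 2) is that this censoring strictly improves her decision once the variance of the inaccurate sources passes a threshold.

That threshold comes from a limiting argument, which gives neither its size nor what happens below it. Even with normal distributions, MT rule out censoring only when all sources are identical, and they leave open whether it remains optimal when sources are nearly identical. To say which echo chambers can be rationalized, we need to know where the threshold is.

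We locate it in the normal model. Censoring strictly hurts whenever the two variances are within a factor of two (Proposition \ref{p:two}). In general the answer is governed by two explicit indices: censoring pays if both are large and hurts if either is small, with cutoffs that depend on no parameter (Proposition \ref{p:main}). At both ends of the range of population shares we obtain the exact asymptotic threshold (Proposition \ref{p:limits}). It diverges as good sources become rare, but has a finite limit as bad sources become rare. The infimum of this limit over priors is three times the variance of a good source (Proposition \ref{p:three}). Outside the normal model, heavy tails remove the threshold altogether (Proposition \ref{p:heavy}).

Section \ref{s:lit} reviews related work and Section \ref{s:model} states the model. Sections \ref{s:main}--\ref{s:heavy} present the results, and Section \ref{s:conc} lists what remains open. Proofs are in the Appendix.

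\section{Literature review}\label{s:lit}

Calvert (1985) and Suen (2004) show that a rational agent may prefer an adviser biased towards her prior. Gentzkow and Shapiro (2006) show that she will regard agreeable reports as a sign of quality; see also Noor and Yang (2026). Immorlica et al.\ (2026) measure the cost of not knowing a report's source, without selection on content.

The model we study is due to MT, as is the idea that censoring screens out unreliable sources. Their existence result covers a broad class of distributions. We sharpen it, and add a converse, in their leading normal case. In that case they prove that the optimal radius diverges as heterogeneity among sources vanishes (MT, Proposition 5), without determining whether it becomes infinite. Our results decide this, apart from one boundary value.

In statistics, Bayarri and DeGroot (1987) compare the information in selected and unrestricted samples. Di Tillio, Ottaviani and S{\o}rensen (2021) characterize when selecting the highest observations helps an evaluator. Our lower bound adapts the integration by parts behind the inequality of Van Trees (1968); see Gill and Levit (1995). MT apply that inequality when there is one type of source. With two types it is not tight for uncensored sampling, and its slack swamps the effect of a wide sampling radius. We therefore localize it, so that only the rejected reports enter the bound. Section \ref{s:heavy} builds on the observation of Dawid (1973) and O'Hagan (1979) that with heavy-tailed errors an extreme observation leaves the prior almost unchanged.

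\section{Model}\label{s:model}

The state is $\omega\sim\mathcal N(\omega_0,\sigma_0^2)$. A source of type $q\in\{H,L\}$ reports $s=\omega+\xi$, with independent noise $\xi\sim\mathcal N(0,\sigma_q^2)$ and $0<\sigma_H^2<\sigma_L^2$. The share of high types is $h\in(0,1)$, so the noise has density $f=hf_H+(1-h)f_L$.

The agent picks a radius $r$, which defines the \emph{window} $[\omega_0-r,\omega_0+r]$. Let $P(\omega)$ be the share of reports inside the window in state $\omega$, and let $Q=1-P$. She sees one report, but not its type, drawn from the density
\[
T_rf(s|\omega)=f(s-\omega)/P(\omega),\qquad |s-\omega_0|\le r .
\]
She then guesses the state under squared loss. Write $R(r)$ for her minimal expected loss, which is $-EU(r)$ in the notation of MT. Uncensored sampling is $r=\infty$. It beats $r=0$, which reveals nothing, so we take $r>0$.

We say that censoring \emph{pays} if $R(r)<R(\infty)$ for some finite $r$, and \emph{hurts} if $R(r)>R(\infty)$ for every finite $r$. Given $h$, $\sigma_0$ and $\sigma_H$, define
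\[
\underline\nu=\inf\{\sigma_L^2:\text{censoring pays}\},\qquad
\overline\nu=\sup\{\sigma_L^2:\text{censoring does not pay}\}.
\]
In these terms, the main result of MT is that $\overline\nu<\infty$.

\section{Main results}\label{s:main}

Write $\E$ for expectations under uncensored sampling and $\E_r$ for those under censoring. Let $\delta(s)=\E[\omega|s]$ and $v(s)=\Var(\omega|s)$ be the uncensored posterior mean and variance. Let $O=\{|s-\omega_0|>r\}$, and write $\E[\,\cdot\,;O]$ for $\E[\,\cdot\,\mathbf 1_O]$.

As in rejection sampling, a censored report is an uncensored one that is replaced, unknown to the agent, if it falls outside the window. This gives an exact account of the cost of censoring.

\begin{lemma}\label{l:redraw}
With the minimum taken over action rules $d=d(s)$,
\[
R(r)-R(\infty)=\min_d\ \E_r\big[P(\omega)(d-\delta)^2+Q(\omega)(\omega-d)^2\big]-\E[v;O].
\]
\end{lemma}

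The last term is the loss that the rejected reports would have left. Against it stand the loss from their replacements and the cost of distorting the response to all other reports. Our first result is that a moderate difference in accuracy never makes this exchange worthwhile.

\begin{prop}\label{p:two}
If $\sigma_L^2\le 2\sigma_H^2$, censoring hurts, for every $h$ and every $\sigma_0^2$.
\end{prop}

For the general case, let $\beta_q=\sigma_0^2/(\sigma_0^2+\sigma_q^2)$ be the fraction of prior variance removed by a report known to be of type $q$, and let $v_q=1-\beta_q$. Put $\ell=\log\frac{e}{1-h}$, and define
\begin{equation}\label{e:AB}
A=\frac{h\beta_H}{(1-h)\beta_L},\qquad
B=\frac{\sigma_L^2}{\sigma_H^2}\max\Big\{\beta_H^2,\ \frac1{\sqrt\ell}\Big\}.
\end{equation}

\begin{prop}\label{p:main}
There are absolute constants $0<c<C<\infty$ such that, for all $h$, $\sigma_0$, $\sigma_H$ and $\sigma_L$:
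\begin{enumerate}
\item censoring hurts if $\min\{A,B\}\le c$;
\item censoring pays if $\min\{A,B\}\ge C$.
\end{enumerate}
\end{prop}

The index $A$ compares the total information supplied by the two groups. When it is small the agent learns mainly from low types, and cannot afford to discard their distant reports. The index $B$ is the variance ratio, discounted when the prior is precise and low types are rare. When it is small, a report can be recognized as low-type only if it is so extreme that it is informative anyway. Solving for $\sigma_L^2$ gives the order of the threshold.

\begin{corollary}\label{c:order}
There are absolute constants $0<h_1<h_2<1$ such that, up to absolute constant factors, both $\underline\nu$ and $\overline\nu$ equal
\[
\begin{cases}
\sigma_H^2\big(1/h+\min\{\sigma_H^4/\sigma_0^4,\sqrt\ell\}\big)&\text{if }\sigma_0\le\sigma_H,\\
\sigma_0^2/h&\text{if }\sigma_0\ge\sigma_H\text{ and }h\le h_1,\\
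\sigma_H^2&\text{if }\sigma_0\ge\sigma_H\text{ and }h\ge h_2.
\end{cases}
\]
\end{corollary}

The last line shows that an echo chamber need not reflect confidence in one's own view. If enough sources are good, a fixed variance ratio justifies censoring however diffuse the prior, even when the bad sources know far more than the agent.

\section{Exact thresholds}\label{s:exact}

When either type is rare we can identify the constants. Let
\[
M=\max_{x>0}\frac1x\int_0^xu^2e^{-u^2}du\approx0.2327,
\qquad
\Psi(\gamma)=\max_{z>0}\frac{J(\gamma,z)}{D(\gamma,z)},
\]
where $J(\gamma,z)=\int_0^1\frac{zu^\gamma}{1+zu}\,du$ and $D(\gamma,z)=\gamma+(1+\gamma)z$. We check in the Appendix that $\Psi$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$.

\begin{prop}\label{p:limits}
Fix $\sigma_0$ and $\sigma_H$.
\begin{enumerate}
\item As $h\to0$, both $h\underline\nu$ and $h\overline\nu$ converge to $(\sigma_0^2+\sigma_H^2)/\sqrt M\approx2.07\,(\sigma_0^2+\sigma_H^2)$.
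\item As $h\to1$, both $\underline\nu$ and $\overline\nu$ converge to
\[
\nu_1=\sigma_H^2+\frac{\sigma_0^2+\sigma_H^2}{\Psi^{-1}(v_H^2)}.
\]
\end{enumerate}
\end{prop}

This answers the question left open in MT's Proposition 5. As $\sigma_L\to\sigma_H$, or as $h\to0$, the agent eventually stops censoring. As $h\to1$, she eventually stops if $\sigma_L^2<\nu_1$, but keeps censoring if $\sigma_L^2>\nu_1$.

Minimizing over priors gives the smallest gap in accuracy that can justify censoring when low types are rare.

\begin{prop}\label{p:three}
Fix $\rho=\sigma_L^2/\sigma_H^2$.
\begin{enumerate}
\item If $\rho<3$, there is $h_0<1$, depending only on $\rho$, such that censoring hurts for every $h\ge h_0$ and every $\sigma_0$.
\item If $\rho>3$, then for each sufficiently large $\sigma_0/\sigma_H$, censoring pays for all $h$ close enough to one.
\end{enumerate}
\end{prop}

Here is the intuition for the number three, with $\omega_0=0$. When low types are rare, the reports worth rejecting are the distant ones whose type is ambiguous. Such a report $s$ places the state near either $\beta_Hs$ or $\beta_Ls$, and leaves a root mean squared error of up to $(\beta_H-\beta_L)|s|/2$. Its replacement will be trusted, but also shrunk towards the prior mean, which leaves an error of at least $v_H\beta_L|s|$. The first error exceeds the second exactly when $\sigma_L^2>3\sigma_H^2$.

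\section{Heavy-tailed sources}\label{s:heavy}

A threshold arises because with normal errors even a low type's extreme report says a lot about the state. For this section only, allow any prior with positive finite variance, and any positive, bounded, continuous noise density $f$ with finite variance.

\begin{prop}\label{p:heavy}
Let $\omega_0=0$. Suppose that $f(s-\omega)/f(s)\to1$ as $|s|\to\infty$ for each $\omega$. Suppose also that $f(s-\omega)/f(s)\le K(\omega)$ for all $s$, where $\E[(1+\omega^2)K(\omega)]<\infty$. Then $R(r)<R(\infty)$ for every sufficiently large finite $r$.
\end{prop}

For example, keep the prior and the high types normal, and give the low types Student $t$ errors with $n>2$ degrees of freedom. The hypotheses hold with $K(\omega)$ a multiple of $(1+|\omega|)^{n+1}$. Censoring then pays for every $h\in(0,1)$ and every $\sigma_L^2$.

\section{Conclusion}\label{s:conc}

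With normal errors, uncertainty about sources does not by itself justify an echo chamber. Good sources must supply a sufficient share of the available information, and bad sources must be sufficiently noisier.

Our description is not exact everywhere. We have not computed the constants in Proposition \ref{p:main}, and we show that $\underline\nu$ and $\overline\nu$ agree only asymptotically. The infimum of $\underline\nu/\sigma_H^2$ over all parameters lies between two and three. We conjecture that it is three. For each ratio below three, Propositions \ref{p:main} and \ref{p:three} rule out censoring when $h$ is near zero or one, but intermediate $h$ remains open for ratios above two.

\section*{Appendix}
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{section}{0}

\section{Preliminaries}

\begin{proof}[Proof of Lemma \ref{l:redraw}]
On the window, $T_rf=f+Q\,T_rf$. So a rule $d$ has loss $\E[(\omega-d)^2;O^c]+\E_r[Q(\omega)(\omega-d)^2]$. The first term equals $\E[v;O^c]+\E_r[P(\omega)(d-\delta)^2]$. Subtract $R(\infty)=\E[v]$. Normality was not used.
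\end{proof}

By shifting and rescaling, take $\omega_0=0$ and $\sigma_0=1$, and let $\mu$ be the prior density. Write $\eps=1-h$, $(h_H,h_L)=(h,\eps)$, and
\[
a=\sigma_H^2,\quad b=\sigma_L^2,\quad \rho=\frac ba,\quad \Delta=\beta_H-\beta_L,\quad k=\frac{\beta_H}{\beta_L},\quad \gamma=\frac{\beta_L}{\Delta}=\frac1{k-1}.
\]
Then $A=hk/\eps$, and
\begin{equation}\label{e:ids}
\Delta=(\rho-1)v_H\beta_L\le\beta_Hv_L,\qquad v_H\rho\le k\le\rho .
\end{equation}
A subscript $q$ refers to the model with type $q$ only. In state $\omega$, the censored report has type $q$ with probability $\pi_q=h_qP_q/P$. Put $G(r)=1-R(r)$, which is the second moment of the posterior mean (MT, Lemma 1).

\paragraph{The uncensored posterior.} Given type $q$, the report has density $m_q=\mathcal N(0,1/\beta_q)$, and $\omega=\beta_qs+\zeta$ with $\zeta\sim\mathcal N(0,v_q)$ independent of $s$. The posterior odds of a high type are
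\[
z(s)=z_0e^{-\Delta s^2/2},\qquad z_0=h\sqrt k/\eps .
\]
With $p=z/(1+z)$, we have
\begin{equation}\label{e:post}
\delta(s)=w(s)s,\qquad w=\beta_L+p\Delta,\qquad v=v_H+(1-p)\Delta+p(1-p)\Delta^2s^2 .
\end{equation}

\paragraph{Tails.} Let $Z=\E[Q]=\Pr(O)$, so that $Z_H\le Z\le Z_L$. Using Stein's identity $\E[g'(\omega)]=\E[\omega g(\omega)]$, define
\[
\Theta=\E[Q'']=\E[\omega Q']=\E[(\omega^2-1)Q].
\]
Direct integration and the standard Mills ratio bounds give
\begin{equation}\label{e:tail}
\Theta_q=\beta_q^2\E_q[s^2;O]-\beta_qZ_q=2\beta_qr\,m_q(r)\ge\beta_q^2r^2Z_q,
\qquad \E_q[s^2|O]\le r^2+2/\beta_q .
\end{equation}
Summing over types,
\begin{equation}\label{e:tail2}
\beta_L^2\E[s^2;O]\le\Theta+\beta_LZ,\qquad \beta_L^2r^2Z\le\Theta .
\end{equation}
Given $O$ and type $q$, the overshoot $t=|s|-r$ has density proportional to $e^{-\beta_qrt-\beta_qt^2/2}$. It is therefore stochastically smaller than both an exponential variable of rate $\beta_qr$ and $|\mathcal N(0,1/\beta_q)|$.

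\paragraph{The censored report.} Let
\[
\psi=-f'/f,\qquad U=-\log P,\qquad \Lambda(\omega)=\omega-\E_r[s|\omega].
\]
The score $\partial_\omega\log T_rf$ is $\psi(\xi)+U'(\omega)$. Hence $U'=Q'/P=-\E_r[\psi(\xi)|\omega]$, and the Fisher information is
\begin{equation}\label{e:fisher}
I(\omega)=\Var_r(\psi(\xi)|\omega)=\E_r[\psi'(\xi)|\omega]-U''(\omega).
\end{equation}
These functions grow at most polynomially, and the optimal rule is bounded on the window. This justifies the integrations by parts below.

For $\omega,s>0$ we have $f_q(s-\omega)\ge f_q(s+\omega)$. So $Q'$ has the sign of $\omega$, and each type and each pair of reports $\pm s$ contributes nonnegatively to $\omega\E_r[s|\omega]$. We refer to this as \emph{pairing}.

Finally, set $\bar c(y)=(ya+b)/(y+1)$, and let
\[
c_*=\bar c(h\rho^{3/2}/\eps),\qquad c_0=\bar c(hk^{3/2}/\eps).
\]
Since $\bar c$ decreases, $a\le c_*\le c_0$. Substitution shows that $\psi'(0)=1/c_*$ and $w(0)=1-v(0)=1/(1+c_0)$.

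\begin{lemma}\label{l:bias}\leavevmode
\begin{enumerate}
\item $\Lambda$ is odd and nondecreasing, $\psi'\le1/c_*$, and $c_*U'\le\Lambda\le bU'$ for $\omega\ge0$.
\item $\E[\omega\Lambda]\ge Z_H$. If $\rho\le2$, or if there is only one type, then $\E[\omega\Lambda]\ge Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By symmetry, $\Lambda(\omega)$ is the mean of $f$ conditional on $[\omega-r,\omega+r]$, so it is odd and nondecreasing. The function
\[
\psi(x)/x=1/b+(1/a-1/b)\Pr(H|\xi=x)
\]
decreases in $|x|$ and lies in $[1/b,1/c_*]$. This gives $\psi'\le1/c_*$. It also gives the last claim, because for $\omega\ge0$,
\[
PU'=\int_{|\omega-r|}^{\omega+r}\psi(x)f(x)\,dx,\qquad P\Lambda=\int_{|\omega-r|}^{\omega+r}xf(x)\,dx .
\]

2. Let $g(\omega)$ be the mean, in state $\omega$, of the projection of an uncensored report onto $[-r,r]$. Then $g'=P$, so $\E[\omega(\omega-g)]=Z$. For the second claim it thus suffices to show $\E_r[s|\omega]\le g(\omega)$ for $\omega>0$.

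For $s>r$ we have $f(s-\omega)/f(s+\omega)\ge e^{2r\omega/b}$, and therefore
\[
g(\omega)\ge P\,\E_r[s|\omega]+Q\,r\tanh(r\omega/b).
\]
The censored mean of type $q$ is the average over $[0,r]$ of the increasing function $s\tanh(s\omega/\sigma_q^2)$, with weight $\cosh(s\omega/\sigma_q^2)e^{-s^2/2\sigma_q^2}$. Dropping the decreasing exponential factor raises this average. With $x=r\omega/\sigma_q^2$, it is thus at most
\[
r(\coth x-1/x)\le r(\coth x-1/\sinh x)=r\tanh(x/2).
\]
If $b\le2a$ this is at most $r\tanh(r\omega/b)$, and $\E_r[s|\omega]\le g(\omega)$ follows. A single type is the case $a=b$.

For general $\rho$, the single-type case gives $\E_r[s|\omega]\le\sum_q\pi_qg_q$. Now $2g_q(\omega)$ is the expected length of $[-r,r]\cap[\xi-\omega,\xi+\omega]$, and this length is nonincreasing in $|\xi|$. So $g_L\le g_H$, and $\E[\omega\Lambda]\ge\E[\omega(\omega-g_H)]=Z_H$.
\end{proof}

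\section{Bounds on the cost of censoring}

The next lemma is the localized van Trees inequality. From here on we abbreviate $P(\omega)$ and $Q(\omega)$ to $P$ and $Q$.

\begin{lemma}\label{l:vt}
Let $h\in[0,1]$ and $\kappa\ge0$. Let $\delta(s)=w(s)s$ be any rule with $w$ even and $0\le w\le\bar w$. Then every bounded rule $d$ satisfies
\begin{multline*}
\E_r[P\,(d-\delta)^2+Q\,(\omega-d)^2]\ \ge\ 2\kappa\big\{Z+(1-\bar w)\Theta+\bar w\,\E[Q'\Lambda]\big\}\\
-\kappa^2\big\{Z+\Theta+\E[QI]+\E[Q'U']\big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $S=-\partial_\omega\log(\mu\,T_rf)$. Given $\omega$, it has mean $\omega$ and variance $I$, so $\E_r[QS^2]=Z+\Theta+\E[QI]$. Integrating by parts in $\omega$,
\[
\E_r[Q\,(\omega-d)S]=Z+\E_r[Q'\,(\omega-\delta)]-\E_r[Q'\,(d-\delta)].
\]
Combine this with the pointwise inequalities
\[
Q\,(\omega-d)^2\ge2\kappa Q\,(\omega-d)S-\kappa^2QS^2,\qquad
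P\,(d-\delta)^2-2\kappa Q'\,(d-\delta)\ge-\kappa^2Q'U'.
\]
It remains to bound $\E_r[Q'\,(\omega-\delta)]$. By pairing, $\E_r[\delta|\omega]\le\bar w(\omega-\Lambda)$ for $\omega>0$. Hence this term is at least $(1-\bar w)\Theta+\bar w\,\E[Q'\Lambda]$.
\end{proof}

\begin{lemma}\label{l:lower}
For $\kappa=v_H$, and also for $\kappa=c_*/(1+c_*)$,
\[
R(r)-R(\infty)\ge\kappa^2\max\{\Theta,\ \E[\omega\Lambda]/b\}-\E[v-\kappa;O].
\]
\end{lemma}

\begin{proof}
Write $\kappa=x/(1+x)$ with $x\in\{a,c_*\}$. Since $x\le c_0$, we may take $\bar w=1-\kappa$ in Lemma \ref{l:vt}. Lemma \ref{l:bias} gives $\bar w\,\E[Q'\Lambda]\ge\kappa\E[Q'U']$. Together with Eq.~\eqref{e:fisher} and Stein's identity, it also gives
\[
\E[QI]\le Z/x-\E[QU'']=Z/x-\E[\omega QU']+\E[Q'U'].
\]
On substituting, the terms in $\E[Q'U']$ cancel. The bound in Lemma \ref{l:vt} is therefore at least
\[
\kappa Z+\kappa^2(\Theta+\E[\omega QU'])=\kappa Z+\kappa^2\E[\omega U'],
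\]
where we used $Q'=PU'$. Finally, $\omega U'\ge\max\{\omega Q',\omega\Lambda/b\}$. Apply Lemma \ref{l:redraw}.
\end{proof}

Write $X=\E[v-v_H;O]$ for the excess variance left by rejected reports. Lemmas \ref{l:bias} and \ref{l:lower} give
\begin{equation}\label{e:lower}
R(r)-R(\infty)\ge v_H^2\max\{\Theta,\ Z_H/b\}-X .
\end{equation}

\begin{lemma}\label{l:X}
Let $z=z(r)$ and $\chi=2r\Delta\eps\,m_L(r)$, and evaluate $J$ and $D$ at $(\gamma,z)$. Then $\Theta=\chi D$, $X\le\eps\Delta k$, and
\[
\chi J+\frac{\Delta Z}{1+z}\ \le\ X\ \le\ \chi\Big(J+\frac{z+1/\gamma}{\Delta r^2}\Big).
\]
\end{lemma}

\begin{proof}
The formula for $\Theta$ follows from Eq.~\eqref{e:tail} and $hm_H(r)=z\eps m_L(r)$. By Eq.~\eqref{e:post},
\begin{equation}\label{e:X}
X=\eps\Delta Z_L+\eps\Delta^2\E_L[ps^2;O],
\end{equation}
which is at most $\eps(\Delta+\Delta^2/\beta_L)=\eps\Delta k$. The first term is at least $\Delta Z/(1+z)$, and by Eq.~\eqref{e:tail} it is at most $\chi/(\gamma\Delta r^2)$. The substitution $u=e^{-\Delta(s^2-r^2)/2}$ turns the second term into
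\[
\chi\int_0^1\frac{zu^\gamma}{1+zu}\,\frac sr\,du,\qquad\text{where}\quad 1\le\frac sr\le1+\frac{\log(1/u)}{\Delta r^2}.
\]
Since $\int_0^1\log(1/u)\,du=1$, both bounds follow.
\end{proof}

The next two lemmas concern a sequence of parameters and radii, with the index suppressed. Limits and the symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence, and we pass to subsequences freely. The first lemma gives conditions under which Eq.~\eqref{e:lower} is nearly an equality.

\begin{lemma}\label{l:upper}
Suppose $z_0\to\infty$, $\liminf k>1$, and $\Delta r^2/(2\log z_0)\to t\in[1,\infty)$. Suppose also that for some constant $\theta>0$ with $t\theta^2<1$,
\begin{equation}\label{e:ui}
\E\big[\omega^2\mathbf 1\{|\omega|>\theta r\}\,\big|\,O\big]\to0 .
\end{equation}
Then $R(\infty)-R(r)\ge X-v_H^2\Theta-o(\beta_H)(Z+\Theta)$. If $t=1$ and $a$ is bounded away from zero, such a $\theta$ always exists.
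\end{lemma}

\begin{proof}
Since $v_L\ge\Delta/\beta_H=1-1/k$ is bounded away from zero, $\beta_Hr^2$ is of order $\log z_0$. In particular $r\to\infty$ and $r/\sqrt a\to\infty$. Fix $\theta'>\theta$ with $t\theta'^2<1$. Then $z(\theta'r)\to\infty$, so $w(s)=(1-o(1))\beta_H$ uniformly for $|s|\le\theta'r$.

The following estimates are uniform over $|\omega|\le\theta r$. First, $P_H\to1$, and so
\[
\pi_L=O\Big(\frac{\eps r}{h\sqrt b}\Big)=O\Big(\frac{\sqrt{\log z_0}}{z_0}\Big),\qquad \beta_Hr^2\pi_L\to0 .
\]
Second, let $\tilde Q(\omega)=\Pr_H(|s|>\theta'r\,|\,\omega)$. Then $\tilde Q\to0$, $a\tilde Q''\to0$ and $\tilde Q'(0)=0$. Hence
\[
\E_H\big[s\mathbf 1\{|s|\le\theta'r\}\,\big|\,\omega\big]=\omega(1-\tilde Q)-a\tilde Q'=(1-o(1))\,\omega .
\]
By pairing, $\omega\E_r[\delta|\omega]\ge(1-o(1))\beta_H\omega^2$ for these states, and $\omega\E_r[\delta|\omega]\ge0$ for all states.

Censoring lowers the second moment of a high type's report, so $\E_r[\delta^2|\omega]\le\beta_H^2(\omega^2+a+\pi_Lr^2)$. Altogether, for every $\omega$,
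\[
\E_r[(\omega-\delta)^2|\omega]\le v_H^2\omega^2+\beta_Hv_H+o(\beta_H)(1+\omega^2)+O(\beta_H)\,\omega^2\mathbf 1\{|\omega|>\theta r\}.
\]
Multiplying by $Q$ and integrating gives at most $v_HZ+v_H^2\Theta+o(\beta_H)(Z+\Theta)$. Now use Lemma \ref{l:redraw} with $d=\delta$.

For the last claim, take $\theta\in(\sup\beta_H,1)$. Given $O$ and type $q$, we have $|\omega|\le\beta_Hr+Y$, where $Y=\beta_q(|s|-r)+|\zeta|$ has bounded fourth moment. If $|\omega|>\theta r$, then $r=O(Y)$ and so $\omega^2=O(Y^4/r^2)$. This gives Eq.~\eqref{e:ui}.
\end{proof}

The second lemma treats scarce high types.

\begin{lemma}\label{l:scarce}
Suppose that either (i) $A\to y=0$, or (ii) $a$ is fixed, $h\to0$ and $A\to y\in(0,\infty)$. If $My^2<1$, censoring eventually hurts. If $My^2>1$, it eventually pays.
\end{lemma}

\begin{proof}
In both cases $h\to0$ and $z_0^2=Ah/\eps\to0$. In case (ii), $b$ and $k$ tend to infinity. Note that $z_0^2\beta_H=A^2\beta_L$. By Eq.~\eqref{e:post}, $G(\infty)\ge\eps\beta_L$. Since $\E[p^2s^2]\le z_0h/\beta_H$, we also have $\sqrt{G(\infty)}\le\sqrt{\beta_L}+\sqrt{z_0h\beta_H}$, and $h\beta_H\le A\beta_L$. Thus
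\begin{equation}\label{e:Ginf}
G(\infty)\sim\beta_L .
\end{equation}
Take any sequence of radii. Up to subsequences, there are three possibilities.

\medskip\noindent\emph{Step 1: $r/\sqrt b$ is bounded away from zero.} We show that eventually $R(r)>R(\infty)$, whatever the value of $y$.

Inside the window, $P_L$ is bounded away from zero. At distance $x$ outside it, with $\bar\Phi$ the standard normal tail,
\[
P_H\le\bar\Phi(x/\sqrt b),\qquad P_L\ge(1-e^{-2r^2/b})\,\bar\Phi(x/\sqrt b).
\]
So $\pi_H=O(h)$ uniformly in $\omega$. Put $Y=v_L^2(\Theta_L+Z_L/b)$. We claim that, uniformly over bounded $d$,
\begin{equation}\label{e:claim}
\E_r[P\,(d-\delta)^2+Q\,(\omega-d)^2]\ge v_LZ+(\tfrac12-o(1))Y .
\end{equation}

Suppose first that $a$ is bounded away from zero, so that $h\rho\le A/v_H=O(1)$. Write $\psi(x)=x/b+\eta(x)$, where $\eta(x)=gx\Pr(H|\xi=x)$ and $g=1/a-1/b$. We have $\Pr(H|\xi=x)\le(h/\eps)\sqrt\rho\,e^{-gx^2/2}$, and the censored average of $\Pr(H|\xi)$ given $\omega$ is $\pi_H$. Therefore, uniformly in $\omega$,
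\begin{equation}\label{e:eta}
b\,\E_r[\eta(\xi)^2|\omega]\le bg(h/\eps)\sqrt\rho\,\pi_H=O(h^2\rho^{3/2})=o(1).
\end{equation}
Since $\Cov_r(\xi,\psi(\xi)|\omega)=1-\Lambda'$, Eq.~\eqref{e:fisher} gives $bI\le1-\Lambda'+o(1)\sqrt{bI}$. As $\Lambda'\ge0$, it follows that $bI\le1-\Lambda'+o(1)$. By Stein's identity,
\[
b\,\E[QI]\le(1+o(1))Z-\E[\omega Q\Lambda]+\E[Q'\Lambda].
\]
Eq.~\eqref{e:eta} also gives $U'=\Lambda/b+o(b^{-1/2})$. We have $|Q'|b^{-1/2}\le Q'^2/Q+Q/b$, and by Cauchy--Schwarz,
\[
\E[Q'^2/Q]\le\sum_qh_q\E_q[\xi^2/\sigma_q^4;O]=\Theta+\sum_qh_qZ_q/\sigma_q^2=\Theta+O(Z/b).
\]
Hence $\E[Q'U']\le\E[Q'\Lambda]/b+o(\Theta+Z/b)$.

Apply Lemma \ref{l:vt} with $\kappa=v_L$ and $\bar w=w(0)$, noting that $v_L/b=\beta_L\le\bar w\le\beta_L+z_0v_L$. The terms in $\E[Q'\Lambda]$ have a nonnegative sum, which leaves the lower bound
\[
v_LZ+v_L^2\big\{\Theta+\E[\omega Q\Lambda]/b-o(\Theta+Z/b)\big\}.
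\]
The sum $\Theta+\E[\omega Q\Lambda]/b$ is at least $\Theta\ge\eps\Theta_L$. By Lemma \ref{l:bias} it is also at least $\E[\omega\Lambda]/b\ge\E[\pi_L\omega\Lambda_L]/b\ge(1-o(1))Z_L/b$. Averaging the two bounds proves Eq.~\eqref{e:claim}.

Suppose instead that $a\to0$. Then we are in case (i), and $h=o(\beta_L)$. Lemma \ref{l:vt} allows any rule $\delta$ of the stated form, so the computation just made applies to the model with low types only and the same $\delta$. There it gives the bound $v_LZ_L+(\frac12-o(1))Y$. In the true model,
\[
f\ge\eps f_L,\qquad Q\,T_rf\ge\eps\pi_LQ_L\,T_rf_L ,
\]
so this bound survives up to a factor $1-O(h)=1-o(\beta_L)$. Since $\beta_Lv_LZ_L\le Y$ and $Z_L\ge Z$, Eq.~\eqref{e:claim} holds again.

It remains to bound $\E[v;O]$. Let $\tau(u)=\int_{|x|>u}x^2\mu(x)\,dx$ and $u=r\sqrt{\beta_L}$. By Eq.~\eqref{e:tail}, $v_L^2\beta_L\tau(u)\le Y$. By Eqs.~\eqref{e:ids} and \eqref{e:post},
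\[
\E[v;O]-v_LZ\le h\Delta^2\E_H[s^2;O]\le Av_L^2\beta_L\,\tau(\sqrt k\,u)\le AY\,\frac{\tau(\sqrt k\,u)}{\tau(u)} .
\]
In case (i) this is $o(Y)$, since the ratio is at most one. In case (ii), $u$ is bounded away from zero and the ratio is at most $k^{3/2}e^{-(k-1)u^2/2}\to0$. Lemma \ref{l:redraw} and Eq.~\eqref{e:claim} now give $R(r)>R(\infty)$.

\medskip\noindent\emph{Step 2: $r/\sqrt b\to0$ and $b\to\infty$.} We have $G(r)=\int_{-r}^rN^2/m_r$, where $m_r(s)=\int\mu\,T_rf\,d\omega$ and
\[
N(s)=\int_0^\infty\omega\mu(\omega)\,\frac{f(s-\omega)-f(s+\omega)}{P(\omega)}\,d\omega .
\]
For $s>0$ this integrand is nonnegative. Also,
\[
P(\omega)\ge\eps P_L(0)e^{-\omega^2/2b}=(1-o(1))\frac{2r}{\sqrt{2\pi b}}\,e^{-\omega^2/2b}.
\]
Inserting this bound leaves Gaussian integrals with prior variance $b/(b-1)\to1$. Let $\beta'=1/(a+\frac b{b-1})\sim\beta_H$. Evaluating the integrals gives, uniformly on $[0,r]$,
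\[
2rm_r(s)\le1+o(1),\qquad 0\le2rN(s)\le(1+o(1))\big(\beta_Ls+z_0\beta'se^{-\beta's^2/2}\big).
\]
On any fixed bounded set of states, $2r\,T_rf_L\to1$ uniformly, and the prior integral of $\pi_H$ is $O(h\,\E[P_H]\sqrt b/r)=O(z_0)$. So in fact $2rm_r\to1$ uniformly, and
\begin{equation}\label{e:Gr}
G(r)\sim\frac1r\int_0^r(2rN)^2ds .
\end{equation}
By the triangle inequality, $\sqrt{G(r)}\le(1+o(1))(\beta_Lr+z_0\sqrt{M\beta_H})$. Thus $G(r)\le(My^2+o(1))\beta_L$. If $My^2<1$, Eq.~\eqref{e:Ginf} gives $R(r)>R(\infty)$.

If $My^2>1$, fix $r=x/\sqrt{\beta_H}$, where $x$ attains the maximum defining $M$. Then $P\le h+2r/\sqrt{2\pi b}\sim2r/\sqrt{2\pi b}$, so $2rN(s)\ge(1-o(1))z_0\beta_Hse^{-\beta_Hs^2/2}$. By Eq.~\eqref{e:Gr}, $G(r)\ge(My^2-o(1))\beta_L$, and censoring pays.

\medskip\noindent\emph{Step 3: $r/\sqrt b\to0$ and $b$ converges to a finite limit.} Here $r\to0$. The ratio $f_H(x)/f_L(x)=\sqrt\rho\,e^{-(\rho-1)x^2/2b}$ is bounded uniformly in $\rho$ when $|x|$ is bounded away from zero. So $\pi_H\to0$ uniformly on states bounded away from zero.

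If $\lim b>0$, then for each $\omega\ne0$ the total variation distance between the censored report and a uniform draw from the window vanishes. Hence $G(r)\to0$, while $G(\infty)\sim\beta_L$ has a positive limit.

If $b\to0$, then $R(\infty)\le b\to0$. For $\omega\in[1,2]$, the ratio $T_rf_L(s|\omega)/T_rf_L(s|2)$ is smallest at $s=r$, and
\[
1/T_rf_L(r|\omega)=\int_0^{2r}e^{-((\omega-r)u+u^2/2)/b}\,du .
\]
Rescaling $u$ by $(2-r)/(\omega-r)$ shows that the ratio is at least $(\omega-r)/(2-r)$. So eventually $T_rf(s|\omega)\ge\frac13T_rf_L(s|2)$ for all $\omega\in[1,2]$. This gives $R(r)\ge\frac13\min_x\int_1^2(\omega-x)^2\mu(\omega)\,d\omega$, a positive constant. In both subcases $R(r)>R(\infty)$ eventually.
\end{proof}

\section{Proofs of the results in the main text}

\begin{proof}[Proof of Proposition \ref{p:two}]
Let $\kappa=c_*/(1+c_*)\ge v_H$ and $\Gamma=\max\{\Theta,Z/b\}>0$. By Lemmas \ref{l:bias} and \ref{l:lower}, it suffices to show that $\E[v-\kappa;O]<\kappa^2\Gamma$.

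The derivative of $\bar c(y)$ with respect to $\log y$ is at most $(b-a)/4\le a/4$ in absolute value. Also $\rho/k=1+(\rho-1)\beta_L\le1+\beta_L$. So $c_0-c_*\le\frac38a\log(1+\beta_L)$, and
\[
v(0)-\kappa\le\frac{\kappa^2(c_0-c_*)}{c_*^2}\le\frac{3\kappa^2}{4b}\log(1+\beta_L).
\]
Next, $p(1-p)\le\frac14$ and $p(0)-p(s)\le\Delta s^2/8$. By Eqs.~\eqref{e:ids} and \eqref{e:post},
\[
v(s)-v(0)\le\tfrac38\Delta^2s^2\le\tfrac38\kappa^2\beta_L^2s^2 .
\]
By Eq.~\eqref{e:tail2}, $\beta_L^2\E[s^2;O]\le\Theta+v_LZ/b\le(2-\beta_L)\Gamma$. Therefore
\[
\E[v-\kappa;O]\le\kappa^2\Gamma\big[\tfrac34\log(1+\beta_L)+\tfrac38(2-\beta_L)\big].
\]
The bracket increases in $\beta_L\in[0,1]$, so it is at most $\frac34\log2+\frac38<0.9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}, part 1]
If no such $c$ exists, there is a sequence of parameters and finite radii with $R(r)\le R(\infty)$ along which $A\to0$ or $B\to0$. Lemma \ref{l:scarce} excludes $A\to0$.

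Suppose $B\to0$. Then $\rho\beta_H^2\to0$ and $\rho^2=o(\ell)$, so $\beta_H\to0$ and $\eps\to0$. By Proposition \ref{p:two}, $\rho>2$. Hence eventually $k\ge3/2$ and $\Delta\ge\beta_H/3$. We show that the right side of Eq.~\eqref{e:lower} is eventually positive, a contradiction.

If $\Delta r^2\le8k^2$, then $\beta_Hr^2\le24\rho^2=o(\ell)$, so $Z_H=\eps^{o(1)}$. By Lemma \ref{l:X}, eventually
\[
v_H^2Z_H/b=v_H\beta_HZ_H/\rho>\eps\beta_H\rho\ge X .
\]

If $\Delta r^2>8k^2$, let $\eta=2\beta_H+1/(8k^2)$, which is eventually at most $1/4$. We have
\[
J\le\log(1+z)\le z-\frac{z^2}{2(1+z)},\qquad v_H^2D\ge v_H^2\gamma+(1-2\beta_H)z,\qquad\frac1{\gamma\Delta r^2}\le\frac\gamma8 .
\]
So Lemma \ref{l:X} gives
\[
\frac{v_H^2\Theta-X}{\chi}\ \ge\ \big(v_H^2-\tfrac18\big)\gamma+\frac{z^2}{2(1+z)}-\eta z\ \ge\ \big(v_H^2-\tfrac18\big)\gamma-\eta^2 ,
\]
where the last step follows by treating $z\le1$ and $z\ge1$ separately. Since $\gamma\ge1/k$, we have $\eta^2\le(8k\beta_H^2+\frac1{32})\gamma$. As $k\beta_H^2\to0$ and $v_H\to1$, the expression is eventually positive.
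\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}, part 2]
It suffices to show that any sequence with $A,B\to\infty$ has a subsequence along which censoring pays. Note that $\rho\ge B\to\infty$. We may assume that either $\ell=o(k^2)$ or $k^2=O(\ell)$. In the first case $k\to\infty$ and $v_L\to1$. In the second case $\eps\to0$, since otherwise $\ell$, $k$ and $A$ would be bounded along a subsequence; hence $\log z_0\ge\ell-O(1)$.

\medskip\noindent\emph{Case 1: $\ell=o(k^2)$ and $z_0$ is bounded.} Revealing the type can only help, so
\[
G(\infty)\le h\beta_H+\beta_L\le z_0^2\beta_H(A^{-1}+A^{-2})=o(z_0^2\beta_H).
\]
Take $r=\beta_H^{-1/2}$. Then $\sup P\le h+\eps r/\sqrt b=O(h/z_0)$, and $\E_H[\omega s;O^c]=\int_{-1}^1x^2\mu(x)\,dx$. By pairing, $\E_r[\omega s]\ge h\,\E_H[\omega s;O^c]/\sup P$, which is at least a constant times $z_0$. The best linear rule gives $G(r)\ge\E_r[\omega s]^2/r^2$. This is at least a constant times $z_0^2\beta_H$, so censoring pays.

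\medskip\noindent\emph{Case 2: $\ell=o(k^2)$ and $z_0\to\infty$.} Take $\Delta r^2=4\log z_0$, so that $\Pr(H|O)\le z(r)=1/z_0$. Since $\log z_0\le\ell+\log k=o(k^2)$, Eq.~\eqref{e:tail} gives, with $q$ the report's type,
\[
\E[\beta_q^2s^2|O]\le(\beta_H^2r^2+2\beta_H)/z_0+\beta_L^2r^2+2\beta_L=o(\beta_H).
\]
Hence $\Theta=o(\beta_H)Z$. Moreover, $\omega^2=(\beta_qs+\zeta)^2$ is uniformly integrable given $O$, so Lemma \ref{l:upper} applies with $t=2$ and $\theta=1/2$. By Lemma \ref{l:X}, $X\ge(1-o(1))\beta_HZ$. So censoring pays.

\medskip\noindent\emph{Case 3: $k^2=O(\ell)$ and $a$ is bounded away from zero.} Here $\rho=O(k)=O(\sqrt\ell)$, so $B\to\infty$ forces $k\beta_H^2\to\infty$. Thus $\gamma=o(\beta_H^2)$ and $\Delta\sim\beta_H$. Choose $r$ with $z(r)=\beta_H$. As $\log(1/\beta_H)\le\log k=o(\log z_0)$ eventually, Lemma \ref{l:upper} applies with $t=1$. Using Lemma \ref{l:X} and $v_H^2\le1-\beta_H$,
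\[
R(\infty)-R(r)\ge\big(\Delta/2-o(\beta_H)\big)Z+\chi\big[J-(1-\beta_H+o(\beta_H))D\big].
\]
In general,
\begin{equation}\label{e:Jlow}
J\ge z\int_0^1u^\gamma(1-zu)\,du\ge z(1-\gamma-z/2).
\end{equation}
Here $z=\beta_H$ and $D=\beta_H+o(\beta_H^2)$, so the square bracket is at least $\beta_H^2/2-o(\beta_H^2)$. Censoring pays.

\medskip\noindent\emph{Case 4: $k^2=O(\ell)$ and $a\to0$.} Choose $r$ so that $z(r)$ equals a constant $z\ge10$, specified below. Then $\Delta r^2\to\infty$ and $k^2=O(\Delta r^2)$. Moreover,
\[
\frac{v_H}\Delta=a+\frac{1+a}{\rho-1}\to0,\qquad \frac b\Delta=O(k)=o(\Delta r^2).
\]
Let $V(\omega)=\E_r[(\omega-\delta)^2|\omega]$ and $V_q=\E_q[V(\omega)|O]$. By Lemma \ref{l:redraw}, it suffices to show that $\sum_qh_qZ_qV_q<X$.

On the window, $|s-\delta(s)|\le(v_H+\Delta/z)r$. Let $x=(|\omega|-r)_+$. For each type, the censored $|\xi|$ is stochastically smaller than $|\xi|$ conditioned on $|\xi|\ge x$, so $\E_r[\xi^2|\omega]\le x^2+2b$. Given $O$ and type $q$, we have $x\le\beta_q(|s|-r)+|\zeta|$, so $\E_q[x^2|O]\le4/r^2+2b$. Therefore
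\[
V_q\le8/r^2+8b+2(v_H+\Delta/z)^2r^2=(2/z^2+o(1))\Delta^2r^2 .
\]
Put $\chi'=\chi/(1+\gamma)=\chi\Delta/\beta_H$. Lemma \ref{l:X} and Eq.~\eqref{e:tail} give
\[
X\ge\chi J\ge\frac{\chi'}2,\qquad hZ_H\le\frac{\chi'z}{\Delta^2r^2},\qquad\eps Z_L\le\frac{\chi'k}{\Delta^2r^2}.
\]
If $k$ is bounded, take $z=10\sup k$. Then $\sum_qh_qZ_qV_q\le\chi'(z+k)(2/z^2+o(1))<\chi'/2$ eventually.

If $k\to\infty$, then $\Delta\to1$, and we take $z=10$. For low types use instead the bound $V(\omega)\le2\omega^2+2\E[s^2|\omega]\le4\omega^2+2a+2\eps b$. As $\eps b=O(\eps\sqrt\ell)\to0$, Eq.~\eqref{e:tail} gives $V_L=O(1+\beta_L^2r^2)=O(r^2/k^2)$. So $\sum_qh_qZ_qV_q\le\chi'(\frac15+o(1))<\chi'/2$ eventually.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:order}]
We solve the conditions of Proposition \ref{p:main} for $b$, recalling that $\underline\nu\ge2a$. If $a\ge1$, then $\rho/2\le k\le\rho$ and $1/(2a)\le\beta_H\le1/a$. Both cutoffs for $\rho$ are then of order $\max\{\eps/h,\min\{a^2,\sqrt\ell\}\}$, which gives the first line. If $a\le1$, then $\rho/4\le B\le\rho$ and $(1+b)/2\le k\le1+b$. For small $h$, the binding condition is the one on $A$, and both cutoffs for $b$ are of order $1/h$. If $h/\eps\ge C$, then $A\ge C$ always, and $\rho\ge4C$ suffices.
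\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limits}]
1. Let $h\to0$ and $hb/(1+a)\to y\in[0,\infty]$, so that $A\to y$. By Lemma \ref{l:scarce}, censoring eventually hurts if $My^2<1$, and eventually pays if $1<My^2<\infty$. If $y=\infty$, then $B\to\infty$ too, and it eventually pays by Proposition \ref{p:main}. Since the sequence was arbitrary, both limits follow.

2. We first check the properties of $\Psi$. We have $J/D\le\log(1+z)/(\gamma+z)<1$. This bound vanishes as $z\to0$ or $z\to\infty$, locally uniformly in $\gamma$, so the maximum is attained and $\Psi$ is continuous. It is strictly decreasing, since $J$ decreases and $D$ increases in $\gamma$. Taking $z=\sqrt\gamma$ in Eq.~\eqref{e:Jlow} shows that $\Psi(0+)=1$. Using $\frac{zu}{1+zu}\le\frac{1+zu}4$ for an upper bound, and $z=1$ for a lower bound,
\begin{equation}\label{e:Psi}
\frac1{2(\gamma+1)(2\gamma+1)}\le\Psi(\gamma)<\frac1{4\gamma^2}.
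\end{equation}
So $\Psi$ is a bijection as claimed. Since $\gamma=(1+a)/(b-a)$, the difference $\Psi(\gamma)-v_H^2$ has the sign of $b-\nu_1$.

By Propositions \ref{p:two} and \ref{p:main}, $2a\le\underline\nu\le\overline\nu=O(1)$ as $h\to1$. It is therefore enough to consider sequences with $h\to1$ and $b\to b_\infty\in[2a,\infty)$, where $b_\infty\ne\nu_1$.

If $b_\infty>\nu_1$, choose a constant $z$ with $\lim J/D>v_H^2$, and choose $r$ with $z(r)=z$. Lemma \ref{l:upper} applies with $t=1$, and $Z=o(\Theta)$ by Eq.~\eqref{e:tail2}. By Lemma \ref{l:X}, $R(\infty)-R(r)\ge(J/D-v_H^2-o(1))\Theta$, which is eventually positive.

If $b_\infty<\nu_1$, take any sequence of radii. If $r\to\infty$, Lemma \ref{l:X} gives $X\le(\Psi(\gamma)+o(1))\Theta<v_H^2\Theta$ eventually. If $r$ is bounded, then $X\le\eps\Delta k\to0$ while $Z_H$ is bounded away from zero. In both cases Eq.~\eqref{e:lower} gives $R(r)>R(\infty)$ eventually.
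\end{proof}

\begin{proof}[Proof of Proposition \ref{p:three}]
1. Let $\theta=(\rho-1)^2/4<1$ and $\lambda=v_H\beta_Lr^2$. By Eqs.~\eqref{e:ids}, \eqref{e:post} and \eqref{e:tail2},
\[
X\le\Delta Z+\theta v_H^2(\Theta+\beta_LZ)\le\theta v_H^2\Theta+3v_H\beta_LZ\le(\theta+3/\lambda)\,v_H^2\Theta .
\]
So the right side of Eq.~\eqref{e:lower} is positive whenever $\lambda>3/(1-\theta)$.

Otherwise $\Delta r^2\le6/(1-\theta)$, and $k<3$. Since $u\bar\Phi(u)/\mu(u)$ increases in $u>0$, we have $Z_L\le\sqrt k\,e^{\Delta r^2/2}Z_H$. By Eqs.~\eqref{e:tail} and \eqref{e:X},
\[
X\le\eps\Delta Z_L(5+\Delta r^2)\le C_\rho\,\eps\Delta Z_H ,
\]
where $C_\rho$ depends only on $\rho$. But $v_H^2/b=v_H\beta_H/\rho\ge\Delta/6$. So the right side of Eq.~\eqref{e:lower} is positive once $\eps<1/(6C_\rho)$.

2. Let $\gamma_1=\Psi^{-1}(v_H^2)$, so that $\nu_1/a=1+1/\big(\gamma_1\sqrt{\Psi(\gamma_1)}\big)$. As $a\to0$, we have $\gamma_1\to\infty$. By Eq.~\eqref{e:Psi}, $\nu_1/a$ always exceeds three, and it tends to three as $a\to0$. Thus $\rho a>\nu_1$ for all small $a$, and Proposition \ref{p:limits} applies.
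\end{proof}

\begin{proof}[Proof of Proposition \ref{p:heavy}]
The posterior is the prior reweighted by $f(s-\omega)/f(s)$. By dominated convergence, $\delta(s)\to0$ and $v(s)\to\sigma_0^2$ as $|s|\to\infty$. In particular the continuous function $\delta$ is bounded.

Let $r\to\infty$. Then $Q(\omega)/Q(0)\to1$, and this ratio is at most $K(\omega)$. So $\E[v;O]/Q(0)\to\sigma_0^2$. Also, $\E_r[(\omega-\delta)^2|\omega]$ converges to its uncensored value and is at most a constant times $1+\omega^2$. So $\E_r[Q\,(\omega-\delta)^2]/Q(0)\to R(\infty)$. Lemma \ref{l:redraw} with $d=\delta$ now gives
\[
\liminf_{r\to\infty}\frac{R(\infty)-R(r)}{Q(0)}\ge\sigma_0^2-R(\infty).
\]
The right side is positive, because $s$ has finite variance and $\Cov(s,\omega)=\sigma_0^2>0$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bayarri, M.~J., and M.~H. DeGroot (1987). Information in selection models. In R. Viertl (ed.), \emph{Probability and Bayesian Statistics}. Plenum.
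\item Calvert, R.~L. (1985). The value of biased information: A rational choice model of political advice. \emph{Journal of Politics} 47, 530--555.
\item Dawid, A.~P. (1973). Posterior expectations for large observations. \emph{Biometrika} 60, 664--667.
\item Di Tillio, A., M. Ottaviani, and P.~N. S{\o}rensen (2021). Strategic sample selection. \emph{Econometrica} 89, 911--953.
\item Gentzkow, M., and J.~M. Shapiro (2006). Media bias and reputation. \emph{Journal of Political Economy} 114, 280--316.
\item Gill, R.~D., and B.~Y. Levit (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.
\item Immorlica, N., B. Lucier, Y. Mukhin, C. Thomas, and R. Xu (2026). Learning from a mixture of information sources. arXiv:2609.33214.
\item Martinez, G., and N.~H. Tenev (2026). Confirmation bias as rational mistrust. arXiv:2010.01249, version of September 25, 2026 (first version 2020).
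\item Noor, J., and Y. Yang (2026). Belief updating without complete trust. arXiv:2609.04622.
\item O'Hagan, A. (1979). On outlier rejection phenomena in Bayes inference. \emph{Journal of the Royal Statistical Society, Series B} 41, 358--367.
\item Suen, W. (2004). The self-perpetuation of biased beliefs. \emph{Economic Journal} 114, 377--396.
\item Van Trees, H.~L. (1968). \emph{Detection, Estimation, and Modulation Theory, Part I}. Wiley.
\end{list}

\end{document}
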